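\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{Asymptotic expansion of the energy of the regular cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an error $o(h^2)$, the minimal energy of an elastic disk of thickness $h$ that carries the metric of a cone of total angle $2\pi m_0$, for every $m_0\in(0,1)$. For Olbermann's functional with an $L^\infty$ membrane term, we remove the assumption on the exponential map and show that the minimal energy is
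\[
h^2\Big(C^*|\log h|+4\pi(1-m_0)-3\big(\tfrac{\pi C^*h}{3m_0}\big)^{2/3}+O(h^{4/3}|\log h|)\Big),\qquad C^*=2\pi(1-m_0^2),
\]
where the order of the remainder is optimal. For the usual $L^2$ membrane term, and in isotropic three-dimensional nonlinear elasticity, we prove expansions $h^2(c|\log h|+\gamma+o(1))$ with explicit $c$. No symmetry, smallness of the deficit or boundary condition is assumed.
\end{abstract}

\section{Introduction}

\subsection{Statement of the results}
A regular cone is an elastic disk with an angular deficit at its center. Let $B_R=\{x\in\R^2:|x|<R\}$, with polar coordinates $\rho,\vartheta$. We fix $m_0\in(0,1)$ and set
\[
g_0=\d\rho\otimes\d\rho+m_0^2\rho^2\,\d\vartheta\otimes\d\vartheta\,,\qquad C^*=2\pi(1-m_0^2)\,.
\]
Let $\I$ be the set of all immersions $y\in C^\infty(B_1;\R^3)$. For $y\in\I$ we write $g_y=Dy^TDy$ for the induced metric and $\nu_y=\partial_1y\wedge\partial_2y/|\partial_1y\wedge\partial_2y|$ for the normal. Olbermann \cite{O16} introduced the energy
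\[
I_h^\infty(y)=\|g_y-g_0\|^2_{L^\infty(B_1\setminus B_h)}+h^2\|D\nu_y\|^2_{L^2(B_1)}\,.
\]
He considered it on the set $\A$ of those $y\in\I$ for which the exponential map of $g_y$ at the origin maps a subset of the tangent plane diffeomorphically onto $B_1$. He proved
\begin{equation}\label{eq:old}
C^*|\log h|-C\log|\log h|-C\leq h^{-2}\inf_{\A}I_h^\infty\leq C^*|\log h|+C\,.
\end{equation}
Our first theorem holds with or without the restriction to $\A$. It shows that there is no doubly logarithmic term, and it identifies the two terms that follow the logarithm.

\begin{theorem}\label{thm:infty}
Let $b=\pi C^*/(3m_0)$ and
\[
e(h)=C^*|\log h|+4\pi(1-m_0)-3(bh)^{2/3}\,.
\]
There exists $C=C(m_0)>0$ such that for all small enough $h$,
\[
e(h)-Ch^{4/3}|\log h|\leq h^{-2}\inf_{\I}I_h^\infty\leq h^{-2}\inf_{\A}I_h^\infty\leq e(h)-\frac1C h^{4/3}|\log h|\,.
\]
\end{theorem}

The constant $4\pi(1-m_0)$ is the bending energy of a spherical cap. The term of order $h^{2/3}$ comes from a layer of width of order $h^{5/3}$ around the cap.

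The second simplification in \cite{O16} is the use of the $L^\infty$ norm. The case of the standard energy
\[
I_h(y)=\|g_y-g_0\|^2_{L^2(B_1)}+h^2\|D\nu_y\|^2_{L^2(B_1)}
\]
is left open there. We settle it, including the term of order $h^2$.

\begin{theorem}\label{thm:plate}
There exists $\gamma=\gamma(m_0)\in\R$ such that, as $h\to0$,
\[
h^{-2}\inf_{\I}I_h=C^*|\log h|+\gamma+o(1)\,.
\]
The remainder is bounded from above by $Ch^{1/11}$.
\end{theorem}

The same holds in three-dimensional elasticity. Let $J_h=(-h/2,h/2)$, let $\d A_0=m_0\,\d x$ be the area element of $g_0$, and set
\[
E_h(Y)=\frac1h\int_{B_1\times J_h}W(\nabla Y)\,\d A_0\,\d x_3\,,\qquad
\nabla Y=\Big(\partial_\rho Y,\frac{\partial_\vartheta Y}{m_0\rho},\partial_3Y\Big)\,,
\]
for $Y\in W^{1,2}(B_1\times J_h;\R^3)$. We assume that $W:\R^{3\times3}\to[0,\infty]$ is a Borel function with the following properties:
\begin{itemize}
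\item[(W1)] $W(PFP')=W(F)$ for all $P,P'\in SO(3)$;
\item[(W2)] $W(F)\geq c\dist^2(F,SO(3))$ for some $c>0$;
\item[(W3)] $W(\id+H)=\frac12Q(H)+O(|H|^3)$ as $H\to0$, where $Q(H)=2\mu|\sym H|^2+\lambda(\tr H)^2$;
\item[(W4)] $W$ is bounded on compact subsets of $\{\det F>0\}$.
\end{itemize}
By (W2), $\mu>0$ and $2\mu+3\lambda>0$. An example is $W=\dist^2(\cdot,SO(3))$, with $\mu=1$, $\lambda=0$.

\begin{theorem}\label{thm:3d}
Let $D_W=\frac{\mu(\mu+\lambda)}{6(2\mu+\lambda)}$. There exists $\gamma_W=\gamma_W(m_0)\in\R$ such that, as $h\to0$,
\[
h^{-2}\inf E_h=D_W\frac{C^*}{m_0}|\log h|+\gamma_W+o(1)\,.
\]
The remainder is bounded from above by $Ch^{1/11}$. If the functionals $E_h$ are weakly sequentially lower semicontinuous on $W^{1,2}$, then
\begin{equation}\label{eq:core}
\gamma_W=\min_Y\lim_{R\to\infty}\Big(\int_{B_R\times J_1}W(\nabla Y)\,\d A_0\,\d x_3-D_W\frac{C^*}{m_0}\log R\Big)\,,
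\end{equation}
where $Y$ ranges over the maps that belong to $W^{1,2}(B_R\times J_1;\R^3)$ for every $R$.
\end{theorem}

In Theorems \ref{thm:plate} and \ref{thm:3d} we obtain neither a closed formula for the constant term nor a rate for the remainder from below. We do not address the symmetry of minimizers or the case $m_0>1$.

\subsection{Scientific context}
The logarithmic law for a buckled disclination goes back to Seung and Nelson \cite{SN}. In the radially symmetric F\"oppl--von K\'arm\'an model, M\"uller and Olbermann \cite{MO} found minimizers of a renormalized energy, of which \eqref{eq:core} is a counterpart without symmetry.

After \cite{O16}, Olbermann \cite{O17,O18} studied the variant of $I_h$ in which $D\nu_y$ is replaced by $D^2y$. For that variant, \cite{O18} gives the minimal energy up to $O(h^2)$. The proof bounds the full Hessian from below. The full Hessian contains the derivatives of the metric, which $I_h^\infty$ and $I_h$ do not control, so the result does not carry over to these functionals. In three-dimensional elasticity, upper and lower bounds of order $h^2|\log h|$, with different constants, are proved in \cite{O17}. Kupferman, Maor and Padilla-Garza \cite{KMP26} extended them to deficits of either sign and made the dependence on the deficit explicit, again with different constants. Lower bounds for the pure bending problem are in \cite{KMP25}. To our knowledge, the term of order $h^2$ has not been determined in the literature for any of the three energies above.

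The proof of Theorem \ref{thm:infty} follows the strategy of \cite{O16}: the metric controls integrals of the Gauss curvature, and these control the bending energy through the isoperimetric inequality on the sphere. In place of geodesic polar coordinates and interpolation, we apply the Fiala--Hartman inequality to parallel curves on both sides of a circle. It needs no assumption on the cut locus, and it is accurate enough to resolve the boundary layer.

For Theorems \ref{thm:plate} and \ref{thm:3d} we prove a sharp lower bound on each dyadic annulus, with errors that are summable. The existence of $\gamma$ then follows from almost monotonicity, as for the core energy of a Ginzburg--Landau vortex \cite{BBH}. The bound on an annulus combines geometric rigidity \cite{FJM02,FJM06} with a mollification of the kind used in \cite{CDS}, and with the very weak form of the Hessian determinant, which was brought to this problem in \cite{O17,O18}.

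\subsection{Plan of the paper}
Section \ref{sec:prel} fixes the notation and recalls two known results. The upper bounds are constructed in Section \ref{sec:upper}. Sections \ref{sec:gauss} and \ref{sec:iso} contain the lower bound for $I_h^\infty$, and Section \ref{sec:moll} contains the lower bound on an annulus for the other two energies. The theorems are proved in Section \ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:prel}
The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $m_0$ and, where relevant, on $W$. Matrices carry the Frobenius norm; for metrics this is the norm used in \cite{O16}. We write $g,\nu$ for $g_y,\nu_y$, and $K$, $\d A$ for the Gauss curvature and the area element of $g$. Recall that
\begin{equation}\label{eq:K}
K\,\d A=\nu\cdot(\partial_1\nu\wedge\partial_2\nu)\,\d x\,,\qquad |K|\,\d A\leq\tfrac12|D\nu|^2\,\d x\,.
\end{equation}

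From now on we replace $y$ by $h^{-1}y(h\,\cdot)$, and likewise $Y$, and we set $R=1/h$, $T=\log R$. Then
\[
h^{-2}I_h^\infty=h^{-2}\|g-g_0\|^2_{L^\infty(B_R\setminus B_1)}+\int_{B_R}|D\nu|^2\,\d x\,,
\]
while $h^{-2}I_h=\E_2(y;B_R)$ and $h^{-2}E_h=\E_3(Y;B_R)$, where
\[
\E_2(y;U)=\int_U\big(|g-g_0|^2+|D\nu|^2\big)\d x\,,\qquad \E_3(Y;U)=\int_{U\times J_1}W(\nabla Y)\,\d A_0\,\d x_3\,.
\]
We often use the variable $t=\log\rho$, and we write $\langle\cdot\rangle$ for the mean over $\vartheta$. Thus $|D\nu|^2\d x=(|\partial_t\nu|^2+|\partial_\vartheta\nu|^2)\,\d t\,\d\vartheta$. For $\delta>0$ we define $\ell=\ell(\delta)>0$ by
\begin{equation}\label{eq:ell}
\ell^2=\frac{6\delta}{m_0(1-m_0^2)}\,,\qquad\text{so that}\qquad \frac23C^*\ell=4\sqrt{b\delta}\,.
\end{equation}
The function $\delta\mapsto\delta^2h^{-2}-4\sqrt{b\delta}$ attains its minimum $-3(bh)^{2/3}$ at $\delta_h=b^{1/3}h^{4/3}$.

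The first result we need is due to Fiala \cite{F} for analytic metrics, and to Hartman \cite[(6.4) and Corollary 6.1]{H} in general; see also \cite[Section 3.2]{KL}.

\begin{lemma}\label{lem:FH}
Let $\Sigma$ be a compact disk with smooth boundary and a smooth Riemannian metric. Let $d$ be the distance from $\partial\Sigma$ and $L(s)=\H^1(\{d=s\})$. Then for almost every $s\in(0,\max d)$,
\[
L(s)\leq L(0)-\int_0^s\Big(2\pi-\int_{\{d>\sigma\}}K\,\d A\Big)\d\sigma\,.
\]
\end{lemma}

By the Gauss--Bonnet theorem, with $\kappa_g$ the geodesic curvature of $\partial\Sigma$, this is equivalent to
\begin{equation}\label{eq:FH}
L(s)\leq L(0)-s\int_{\partial\Sigma}\kappa_g\,\d\H^1-\int_\Sigma(s-d)_+K\,\d A\,.
\end{equation}
The second result is the rigidity estimate of Friesecke, James and M\"uller for thin domains, in rescaled form \cite[Theorem 6]{FJM06}.

\begin{lemma}\label{lem:FJM}
For $0<\e<r$ and $Y\in W^{1,2}(B_r\times J_\e;\R^3)$ there exists $P\in SO(3)$ with
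\[
\int_{B_r\times J_\e}|DY-P|^2\leq C\frac{r^2}{\e^2}\int_{B_r\times J_\e}\dist^2(DY,SO(3))\,.
\]
\end{lemma}

\section{Upper bounds}\label{sec:upper}
Let $e_\rho=(\cos\vartheta,\sin\vartheta,0)$. Given functions $a(\rho)>0$ and $\phi(\rho)\in[0,\pi/2)$, we consider the surface of revolution
\begin{equation}\label{eq:rev}
y=X(\rho)e_\rho+Z(\rho)e_3\,,\qquad X(\rho)=\int_0^\rho a\cos\phi\,,\qquad Z(\rho)=\int_0^\rho a\sin\phi\,.
\end{equation}
It has $g=a^2\d\rho\otimes\d\rho+X^2\d\vartheta\otimes\d\vartheta$ and $\nu=\cos\phi\,e_3-\sin\phi\,e_\rho$, so that
\[
\int_{B_R}|D\nu|^2\,\d x=2\pi\int_{-\infty}^T\big((\partial_t\phi)^2+\sin^2\phi\big)\d t\,.
\]
Suppose that $a$ and $\phi$ are smooth, and that near $0$, $a$ is constant and $\phi$ has a smooth odd extension. Then $y$ is a smooth immersion. Its geodesics from the origin are the meridians, so it satisfies the condition that defines $\A$.

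\begin{lemma}\label{lem:upinfty}
For small $h$, we have $h^{-2}\inf_\A I_h^\infty\leq e(h)-2\pi\delta_hT+C\delta_h$.
\end{lemma}

\begin{proof}
Let $\delta=\delta_h$ and $\eta=\delta/(2m_0)$. With $\ell$ from \eqref{eq:ell}, we have $12\eta=(1-m_0^2)\ell^2$. For $t\geq0$ set
\[
v(t)=\eta\big(1-2(1-t/\ell)_+^3\big)\,,\qquad u=m_0+v+v'\,.
\]
For $\rho\geq1$ we take $a=1$ and $\cos\phi=u$. For $\rho<1$ we take $\phi=2\arctan(c\rho)$, with $c$ such that $\phi$ is continuous. We extend $a$ to a smooth positive function that is constant near $0$ and gives $X(1)=m_0-\eta$. Then $X=\rho(m_0+v)$ for $\rho\geq1$. Since $|v|\leq\eta$, it follows that $|g-g_0|\leq\delta+\eta^2$ there.

For $t<0$ we have $\partial_t\phi=\sin\phi$. For $0<t<\ell$ we have $u=m_0+O(\ell)$ and $u'=-(1-m_0^2)(1-t/\ell)+O(\ell)$. Moreover $u(0)=m_0+\frac12(1-m_0^2)\ell-\eta$, and $u=m_0+\eta$ for $t\geq\ell$. Hence
\begin{align*}
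\frac1{2\pi}\int_{B_R}|D\nu|^2\,\d x&=2(1-u(0))+\int_0^\ell\frac{(u')^2}{1-u^2}\,\d t+\int_0^T(1-u^2)\,\d t\\
&\leq2(1-m_0)-(1-m_0^2)\ell+\frac13(1-m_0^2)\ell+(1-m_0^2-\delta)T+C\delta\,.
\end{align*}
By \eqref{eq:ell} and the choice of $\delta_h$, the energy obeys the claimed bound. The function $\phi$ is Lipschitz, and smooth except at $t=0$ and $t=\ell$. Smoothing it near these two points changes the energy by an arbitrarily small amount and produces an element of $\A$.
\end{proof}

In the following we set $\theta=\lambda/(2\mu+\lambda)$, so that $24D_W=2\mu(1+\theta)$. We also set
\[
c_2=C^*\,,\qquad c_3=D_WC^*/m_0\,.
\]

\begin{lemma}\label{lem:up}
For $n=2,3$ and $R\geq1$, we have $\inf\E_n(\cdot\,;B_R)\leq c_n\log R+C$.
\end{lemma}

\begin{proof}
In \eqref{eq:rev}, choose a smooth $\phi$ that vanishes near $0$ and equals $\arccos m_0$ for $\rho\geq1$. Choose $a$ as before, with $a=1$ for $\rho\geq1$ and $X(1)=m_0$. Outside $B_1$ we then have $g=g_0$ and $|D\nu|^2=(1-m_0^2)\rho^{-2}$. This proves the case $n=2$.

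For $n=3$, replace $y$ by $R_0\,y(\cdot/R_0)$ and set
\[
Y=y+\Big(x_3-\frac\theta2\zeta\kappa x_3^2\Big)\nu\,,\qquad \kappa=-\frac{\sqrt{1-m_0^2}}{m_0\rho}\,.
\]
Here $\zeta(\rho)$ is a cut-off function that increases from $0$ to $1$ on $[R_0,2R_0]$, with $|\zeta'|\leq C/R_0$. The matrix $(\nabla y,\nu)$ stays in a compact subset of $\{\det F>0\}$ that does not depend on $R_0$, and $\nabla Y$ differs from it by $O(1/R_0)$. So $W(\nabla Y)$ is bounded if we fix $R_0$ large. For $\rho\geq2R_0$, $(\nabla y,\nu)$ is a rotation and
\[
\nabla Y=(\nabla y,\nu)\big(\id+x_3\kappa\,\mathrm{diag}(0,1,-\theta)+O(\rho^{-2})\big)\,.
\]
Hence $\int_{J_1}W(\nabla Y)\,\d x_3=D_W\kappa^2+O(\rho^{-3})$, and the claim follows by integration.
\end{proof}

\section{Control of the Gauss curvature by the metric}\label{sec:gauss}
For a smooth immersion $y$ of $B_R$ we define
\[
k(\rho)=1-\frac1{2\pi}\int_{B_\rho}K\,\d A\,.
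\]
By Gauss--Bonnet, $2\pi k(\rho)$ is the total geodesic curvature of $\partial B_\rho$. The value of the first coefficient on the right hand side of the next estimate determines the constant $b$.

\begin{proposition}\label{prop:k}
Let $0<\rho_1<\rho_2<R$, $w=\rho_2-\rho_1$ and $U=\overline{B_{\rho_2}}\setminus B_{\rho_1}$. If $|g-g_0|\leq\delta\leq m_0^2/2$ on $U$, then
\[
\Big|\int_{\rho_1}^{\rho_2}(k-m_0)\,\d\rho\Big|\leq\frac{\delta(\rho_1+\rho_2)}{2m_0}+C\delta^2\rho_2+C\delta w\Big(1+\max_{[\rho_1,\rho_2]}|k|+\int_U|K|\,\d A\Big)\,.
\]
\end{proposition}

\begin{proof}
Let $m_\pm=\sqrt{m_0^2\pm\delta}$. On $U$ we have, as quadratic forms,
\begin{equation}\label{eq:comp}
(1-\delta)\,\d\rho^2+m_-^2\rho^2\d\vartheta^2\leq g\leq(1+\delta)\,\d\rho^2+m_+^2\rho^2\d\vartheta^2\,.
\end{equation}
Let $i\in\{1,2\}$ and $\sigma=(-1)^i$. Glue a disk to $U$ along $\partial B_{\rho_{3-i}}$ and extend $g$ smoothly to it. This gives a Riemannian disk $\Sigma$ with boundary $\partial B_{\rho_i}$ and $\int_{\partial\Sigma}\kappa_g=2\pi\sigma k(\rho_i)$. By \eqref{eq:comp}, the distance $d$ from $\partial\Sigma$ satisfies
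\[
\big|d-|\rho-\rho_i|\big|\leq\delta|\rho-\rho_i|\quad\text{on }U\,,\qquad d\geq(1-\delta)w\quad\text{on }\Sigma\setminus U\,.
\]
We apply \eqref{eq:FH} and let $s$ increase to $s_0=(1-\delta)w$ through admissible values.

First, $L(0)\leq2\pi m_+\rho_i$. For $s<s_0$, the set $\{d=s\}$ lies in $U$ and meets every radial segment that crosses $U$. By the first inequality in \eqref{eq:comp}, $L(s)\geq2\pi m_-\min_{\{d=s\}}\rho$. Therefore
\[
\liminf_{s\uparrow s_0}L(s)\geq2\pi m_-(\rho_{3-i}-2\delta w)\,.
\]
Next, $(s_0-d)_+$ vanishes outside $U$, and on $U$ it differs from $w-|\rho-\rho_i|$ by at most $2\delta w$. An integration by parts gives
\[
\int_U\big(w-|\rho-\rho_i|\big)K\,\d A=2\pi\sigma\Big(\int_{\rho_1}^{\rho_2}k\,\d\rho-wk(\rho_i)\Big)\,.
\]
Inserting all this in \eqref{eq:FH}, we get
\[
\sigma\int_{\rho_1}^{\rho_2}k\,\d\rho\leq m_+\rho_i-m_-\rho_{3-i}+\delta w\Big(2+|k(\rho_i)|+\frac1\pi\int_U|K|\,\d A\Big)\,.
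\]
Since $m_\pm=m_0\pm\delta/(2m_0)+O(\delta^2)$, the two cases $i=1,2$ yield the claim.
\end{proof}

\section{An isoperimetric inequality and the bending energy}\label{sec:iso}
The next lemma is a form of the isoperimetric inequality on the sphere for curves with self-intersections; see \cite{W} and \cite[Section 5]{O16}, and \cite{KMP25} for framed loops. We include a proof because we need it with the angular derivative only.

\begin{lemma}\label{lem:iso}
On every circle $\partial B_\rho$, we have $\langle|\partial_\vartheta\nu|^2\rangle\geq1-k(\rho)^2$.
\end{lemma}

\begin{proof}
Orthonormalizing $\partial_1y,\partial_2y$ gives a smooth frame $(f_1,f_2,\nu):\overline{B_\rho}\to SO(3)$. The form $\omega=f_2\cdot\d f_1$ satisfies $\d\omega=-K\,\d A$, so $\int_{\partial B_\rho}\omega=2\pi(k-1)$. On $\partial B_\rho$, rotate the frame about $\nu$ by the angle $\alpha(\vartheta)=\int_0^\vartheta(k-\omega(\partial_\vartheta))$. As $\alpha(2\pi)=2\pi$, we obtain a closed loop in $SO(3)$. It differs from a contractible loop by one full turn, so it is not contractible. Its angular speed is $(k^2+|\partial_\vartheta\nu|^2)^{1/2}$. Its lift to the unit quaternions has half this speed and joins two antipodal points. Hence $\langle(k^2+|\partial_\vartheta\nu|^2)^{1/2}\rangle\geq1$, and Jensen's inequality completes the proof.
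\end{proof}

\begin{proposition}\label{prop:bend}
There exists $\delta_0>0$ with the following property. If $T>2$, $0<\delta\leq\delta_0$, and $y$ is a smooth immersion of $B_R$ with $|g-g_0|\leq\delta$ on $B_R\setminus B_1$, then
\[
\int_{B_R}|D\nu|^2\,\d x\geq C^*T+4\pi(1-m_0)-4\sqrt{b\delta}-C\delta T\,.
\]
\end{proposition}

\begin{proof}
We regard $k$ as a function of $t$. By \eqref{eq:K}, $|k'|\leq\langle|\partial_t\nu||\partial_\vartheta\nu|\rangle$. Completing a square in the manner of Bogomolny and using Lemma \ref{lem:iso}, we get for every $p\in[0,1]$
\begin{equation}\label{eq:cal}
\langle|\partial_t\nu|^2+|\partial_\vartheta\nu|^2\rangle\geq-2pk'+(1-p^2)(1-k^2)\,.
\end{equation}

\emph{Step 1.} Let $I=[t_1,t_2]\subset[0,T)$ have length in $[1,2]$. Assume that $\int|D\nu|^2\d x$ over the corresponding annulus is at most $8\pi$. By \eqref{eq:K}, $\int_I|k'|\,\d t\leq C$. Set
\[
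V(t)=\int_{t_1}^t(k(s)-m_0)\,\mathrm e^{s-t_1}\d s\,.
\]
Proposition \ref{prop:k} gives $|V(t_2)|\leq C\delta(1+\max_I|k|)$. Together with the bound on $k'$, this implies $\max_I|k|\leq C+C\delta\max_I|k|$. So $\max_I|k|\leq C$ if $\delta_0$ is small. Using Proposition \ref{prop:k} again, we find
\begin{equation}\label{eq:V}
|V(t)|\leq\frac{\delta}{m_0}+C\delta\,(\delta+t-t_1)\qquad\text{for }t\in I\,.
\end{equation}
An integration by parts now shows $|\int_I\psi\,(k-m_0)\,\d t|\leq C\delta\|\psi\|_{W^{1,1}(I)}$ for all $\psi$. Let $p:I\to[0,1]$ be Lipschitz and monotone. The choice $\psi=(1-p^2)(k+m_0)$ gives
\begin{equation}\label{eq:quad}
\int_I(1-p^2)(1-k^2)\,\d t\geq(1-m_0^2)\int_I(1-p^2)\,\d t-C\delta\,.
\end{equation}

\emph{Step 2.} For every $I\subset[0,T)$ of length in $[1,2]$, the integral of $|D\nu|^2$ over the corresponding annulus is at least $C^*|I|-C\delta$. This is trivial if the integral exceeds $8\pi$. Otherwise it follows from \eqref{eq:cal} and \eqref{eq:quad} with $p=0$.

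\emph{Step 3.} We claim that
\begin{equation}\label{eq:inner}
\int_{\{t<1\}}|D\nu|^2\,\d x\geq C^*+4\pi(1-m_0)-4\sqrt{b\delta}-C\delta\,.
\end{equation}
We may assume that the left hand side is at most $8\pi$, so that Step 1 applies to $I=[0,1]$. Let $\ell<1$ be given by \eqref{eq:ell}. Take $p=1$ for $t\leq0$ and $p=(1-t/\ell)_+$ for $t\geq0$. Since $k\to1$ as $t\to-\infty$, \eqref{eq:cal} and \eqref{eq:quad} give
\[
\frac1{2\pi}\int_{\{t<1\}}|D\nu|^2\,\d x\geq2-\frac2\ell\int_0^\ell k\,\d t+(1-m_0^2)\Big(1-\frac\ell3\Big)-C\delta\,.
\]
By \eqref{eq:V},
\[
\int_0^\ell(k-m_0)\,\d t=\mathrm e^{-\ell}V(\ell)+\int_0^\ell\mathrm e^{-t}V(t)\,\d t\leq\frac\delta{m_0}+C\delta\ell\,.
\]
As $2\delta/(m_0\ell)=(1-m_0^2)\ell/3$, the claim \eqref{eq:inner} follows from \eqref{eq:ell}.

Finally, for $2<T'<T$, we divide $[1,T']$ into intervals of length in $[1,2]$. We add the estimates of Step 2 to \eqref{eq:inner} and let $T'\uparrow T$.
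\end{proof}

\section{A lower bound on a single annulus}\label{sec:moll}
We turn to $\E_2$ and $\E_3$. The aim of this section is the following estimate.

\begin{proposition}\label{prop:ann}
There exists $R_1$ such that for $n=2,3$, all $R\geq R_1$, all $\Lambda\in(1,2]$ and every deformation,
\[
\E_n\big(\cdot\,;B_{\Lambda R}\setminus\overline{B_R}\big)\geq c_n\log\Lambda-CR^{-1/11}\,.
\]
\end{proposition}

We scale the annulus to $U=B_\Lambda\setminus\overline{B_1}$. The thickness becomes $\e=1/R$, which we assume to be small. We set
\[
\tau=\e^{1/11}\,,\qquad r=\tau^{10}\,,\qquad\text{so that}\qquad\e=\tau r\,.
\]
The metric $g_0$ is flat on $U$. In this section, distances refer to $g_0$. The symbols $\nabla$, $\partial_1,\partial_2$ refer to positively oriented local coordinates in which $g_0$ is the identity. By (W1), using such coordinates does not change $W(\nabla Y)$. We let $\xi=(m_0\rho)^{-1}\partial_\vartheta$ be the unit tangent of the circles. For a $3\times3$ matrix $H$, we denote its upper left $2\times2$ block by $H'$.

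Let $U_r=\{1+r<\rho<\Lambda-r\}$. For $x\in U_r$, the ball $D_x$ of radius $r$ around $x$ is a Euclidean disk. Fix a smooth radial mollifier $\chi\geq0$ supported in the open disk of radius $r$, with $\chi\leq Cr^{-2}$ and $|\nabla\chi|\leq Cr^{-3}$. For $f$ defined on $D_x\times J_\e$, set
\[
[f](x)=\int_{D_x}\chi(x-x')\fint_{J_\e}f(x',x_3)\,\d x_3\,\d A_0(x')\,.
\]
If $f\geq0$ is defined on $U\times J_\e$, then $\int_{U_r}[f]\,\d A_0\leq\e^{-1}\int_{U\times J_\e}f\,\d A_0\,\d x_3$.

We also need a remark on matrices. Write $\id+H=P(\id+N)$, where $P$ is a rotation closest to $\id+H$. Then $|N|=\dist(\id+H,SO(3))\leq|H|$ and $|P-\id|\leq2|H|$. Since $\sym(P-\id)=-\frac12(P-\id)^T(P-\id)$, we have for every $H$
\begin{equation}\label{eq:sym}
|\sym H-\sym N|\leq C|H|^2\,.
\end{equation}

\begin{lemma}\label{lem:moll}
Let $Y\in W^{1,2}(U\times J_\e;\R^3)$ satisfy
\begin{equation}\label{eq:M}
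\e^{-3}\int_{U\times J_\e}\dist^2(\nabla Y,SO(3))\,\d A_0\,\d x_3\leq M\,.
\end{equation}
Then there exist $\Phi\in C_c^\infty(U_r;[0,1])$, a function $q\geq0$ with $\int_{U_r}q^2\,\d A_0\leq M$, and a continuous field $\Pi$ of symmetric bilinear forms on $\supp\Phi$ with the following properties. The constants may depend on $M$.
\begin{itemize}
\item[(i)] At each $x\in\supp\Phi$ we have $\e q\leq\tau^3$ and $|\Pi|\leq Cq$. Moreover there is $P_x\in SO(3)$ such that $H=P_x^T\nabla Y-\id$ satisfies, at $x$,
\[
[\,|H|^2]\leq C\tau\e q\,,\qquad\big|\Pi-12\e^{-2}[x_3H']\big|\leq C\tau q\,.
\]
\item[(ii)] $\displaystyle\Big|\int\Phi\det\Pi\,\d A_0\Big|\leq C\tau$.
\item[(iii)] $\displaystyle\int\Phi\,\Pi(\xi,\xi)^2\,\d A_0\geq\frac{C^*}{m_0}\log\Lambda-C\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the cut-off function.} Define
\[
q(x)^2=\e^{-2}\fint_{D_x\times J_\e}\dist^2(\nabla Y,SO(3))\,.
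\]
Then $\int_{U_r}q^2\,\d A_0\leq M$. Call $x$ \emph{bad} if $rq(x)>\tau^2$. In that case $D_x\times J_\e$ contributes more than $\tau^4$ to the left hand side of \eqref{eq:M}. So a maximal family of disjoint disks $D_x$ with bad centers has at most $M\tau^{-4}$ members. Every bad point is within distance $2r$ of one of these centers.

Consider the set of $\rho\in(1,\Lambda)$ at distance at least $3\tau^5$ from $1$, from $\Lambda$, and from the radial coordinates of these centers. Let $\Phi(\rho)$ be a mollification of its characteristic function at scale $\tau^5$. Then $\supp\Phi\subset U_r$ contains no bad point, and
\begin{equation}\label{eq:Phi}
|\nabla^2\Phi|\leq C\tau^{-10}\,,\qquad\int_1^\Lambda(1-\Phi)\,\d\rho\leq C\tau\,.
\end{equation}
On $\supp\Phi$ we have $rq\leq\tau^2$, and hence $\e q\leq\tau^3$ and $r^2q^2\leq\tau\e q$.

\emph{Step 2: a smooth surface.} Let $\psi(x_3)=\frac32-6x_3^2/\e^2$. This function has mean $1$ on $J_\e$ and vanishes at the endpoints. Define the smooth map $z=[\psi Y]:U_r\to\R^3$.

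Fix $x\in\supp\Phi$, and let $P_x$ be given by Lemma \ref{lem:FJM} on $D_x\times J_\e$. For estimates at $x$ we may rotate the target so that $P_x=\id$. Then $H=\nabla Y-\id$ satisfies, using \eqref{eq:sym} for the second bound,
\[
\fint_{D_x\times J_\e}|H|^2\leq Cr^2q^2\leq C\tau\e q\,,\qquad\fint_{D_x\times J_\e}|\sym H|\leq C\e q\,.
\]
Let $\bar H=[\psi H]$. Near $x$ we have $\partial_jz=e_j+\bar He_j$ for $j=1,2$. At $x$,
\begin{equation}\label{eq:Hbar}
|\bar H|+r|\nabla\bar H|\leq Crq\,,\qquad|\sym\bar H|+r|\nabla\sym\bar H|\leq C\e q\,.
\end{equation}
In particular $z$ is an immersion at $x$, with normal $\nu_z=e_3+O(rq)$. Since $g_z-g_0=(2\sym\bar H+\bar H^T\bar H)'$, we get at $x$
\begin{equation}\label{eq:gz}
|g_z-g_0|\leq C\e q\,,\qquad|\nabla g_z|\leq C\tau q\,,\qquad|\nabla^2z|\leq Cq\,.
\end{equation}
Define $\Pi=-\nu_z\cdot\nabla^2z$. The products $\partial_i\partial_jz\cdot\partial_lz$ are linear combinations of the entries of $\nabla g_z$. Hence
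\begin{equation}\label{eq:hess}
\nabla^2z=-\Pi\,\nu_z+O(\tau q)\,.
\end{equation}
By \eqref{eq:Hbar}, $\Pi_{ij}=-\partial_i\bar H_{3j}+O(rq^2)=\partial_i\bar H_{j3}+O(\tau q)$. An integration by parts in $x_3$ gives
\[
\partial_i\bar H_{j3}=\partial_i[\psi\,\partial_3Y_j]=12\e^{-2}[x_3\partial_iY_j]=12\e^{-2}[x_3H_{ji}]\,.
\]
This proves (i).

\emph{Step 3: proof of (ii).} We use the identity
\[
\partial_1^2z\cdot\partial_2^2z-|\partial_1\partial_2z|^2=\partial_1\partial_2(g_z)_{12}-\tfrac12\partial_2^2(g_z)_{11}-\tfrac12\partial_1^2(g_z)_{22}\,.
\]
By \eqref{eq:hess}, the left hand side is $\det\Pi+O(\tau q^2)$ on $\supp\Phi$. The right hand side is invariant under the changes of our local coordinates, and it vanishes for $g_0$. We multiply by $\Phi$ and integrate by parts twice. By \eqref{eq:Phi} and \eqref{eq:gz},
\[
\Big|\int\Phi\det\Pi\,\d A_0\Big|\leq C\int|\nabla^2\Phi|\,|g_z-g_0|\,\d A_0+C\tau\leq C\tau^{-10}\e+C\tau\leq C\tau\,.
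\]

\emph{Step 4: proof of (iii).} Parametrize a circle $\partial B_\rho\subset\supp\Phi$ by its $g_0$-arclength $s\in[0,2\pi m_0\rho]$. Let $\Gamma(s)$ be its image under $z$. Then $\Gamma'=\nabla z\,\xi$ and $\Gamma''=\nabla^2z(\xi,\xi)-\rho^{-1}\partial_\rho z$. Since $\partial_\rho z$ is orthogonal to $\nu_z$, \eqref{eq:gz} and \eqref{eq:hess} give
\[
|\Gamma'|^2=1+O(\tau)\,,\qquad|\Gamma''|^2=\Pi(\xi,\xi)^2+\rho^{-2}+O(\tau(1+q^2))\,.
\]
The curve $\Gamma$ is closed, so $\Gamma'$ has mean zero. Wirtinger's inequality yields $\int|\Gamma''|^2\d s\geq(m_0\rho)^{-2}\int|\Gamma'|^2\d s$. Therefore
\[
\int_{\partial B_\rho}\Pi(\xi,\xi)^2\,\d s\geq\frac{C^*}{m_0\rho}-C\tau\int_{\partial B_\rho}(1+q^2)\,\d s\,.
\]
We multiply by $\Phi(\rho)$, integrate in $\rho$, and use \eqref{eq:Phi} and $\d A_0=\d s\,\d\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ann}]
We may assume that the energy on the annulus is at most $c_n\log2$, since otherwise there is nothing to prove.

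\emph{The case $n=2$.} After scaling, the energy is $\int_U(\e^{-2}|g-g_0|^2+|D\nu|^2)\,\d x$. Set $Y=y+x_3\nu$. The matrix $(\nabla y,\nu)$ has positive determinant, so its distance from $SO(3)$ is at most $C|g-g_0|$. Hence \eqref{eq:M} holds with $M=C$.

For this $Y$, the matrix $12\e^{-2}[x_3H']$ consists of the first two rows of $P_x^T[\nabla\nu]$. The field $\xi$ varies by at most $Cr$ on $D_x$. So Lemma \ref{lem:moll} (i) and Jensen's inequality give, on $\supp\Phi$,
\[
\Pi(\xi,\xi)^2\leq[\,|\nabla\nu\,\xi|^2]+C\tau\big(q^2+[\,|\nabla\nu|^2]\big)\,.
\]
We have $|D\nu|^2\d x\geq\rho^{-2}|\partial_\vartheta\nu|^2\d x=m_0|\nabla\nu\,\xi|^2\d A_0$. By Lemma \ref{lem:moll} (iii),
\[
\int_U|D\nu|^2\,\d x\geq m_0\int\Phi\,\Pi(\xi,\xi)^2\,\d A_0-C\tau\geq C^*\log\Lambda-C\tau\,.
\]

\emph{The case $n=3$.} After scaling, the energy is $\e^{-3}\int_{U\times J_\e}W(\nabla Y)\,\d A_0\,\d x_3$, and \eqref{eq:M} follows from (W2). Let $Q(\cdot,\cdot)$ be the symmetric bilinear form of $Q$. We claim that for all sufficiently small $S\in\R^{3\times3}$ and all $H\in\R^{3\times3}$,
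\begin{equation}\label{eq:leg}
W(\id+H)\geq Q(S,H)-\tfrac12Q(S)-C|S|\big(|H|^2+|S|^2\big)\,.
\end{equation}
With $N$ as in \eqref{eq:sym}, we have $W(\id+H)=W(\id+N)$ and $Q(S,H)=Q(S,N)+O(|S||H|^2)$. If $|N|\geq C_1|S|$ with a large constant $C_1$, then $W(\id+N)\geq c|N|^2\geq Q(S,N)$. Otherwise (W3) gives
\[
W(\id+N)\geq\tfrac12Q(N)-C|S|^3\geq Q(S,N)-\tfrac12Q(S)-C|S|^3\,.
\]
This proves \eqref{eq:leg}.

Fix $x\in\supp\Phi$. Let $\hat\Pi$ be the block diagonal $3\times3$ matrix with blocks $\Pi(x)$ and $-\theta\tr\Pi(x)$. By the choice of $\theta$,
\[
Q(\hat\Pi,H)=2\mu\big(\Pi:H'+\theta\tr\Pi\,\tr H'\big)\,,\qquad Q(\hat\Pi)=24D_W|\Pi|^2+4\mu\theta\det\Pi\,.
\]
We use \eqref{eq:leg} on $D_x\times J_\e$ with $H=P_x^T\nabla Y-\id$ and $S=x_3\hat\Pi$. Note that $|S|\leq C\e q\leq C\tau^3$. Taking the average $[\,\cdot\,]$ and using Lemma \ref{lem:moll} (i), we get at $x$
\[
\e^{-2}[W(\nabla Y)]\geq\frac1{12}Q(\hat\Pi)-\frac1{24}Q(\hat\Pi)-C\tau q^2\geq D_W\Pi(\xi,\xi)^2+\frac{\mu\theta}6\det\Pi-C\tau q^2\,.
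\]
We multiply by $\Phi$ and integrate. Parts (ii) and (iii) of Lemma \ref{lem:moll} then give the claim.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:infty}]
The upper bound is Lemma \ref{lem:upinfty}, and the middle inequality holds because $\A\subset\I$. For the lower bound, take $y\in\I$ and, after rescaling, let $\delta=\|g-g_0\|_{L^\infty(B_R\setminus B_1)}$. If $\delta>\delta_0$, the membrane term alone exceeds $h^2e(h)$ for small $h$. Otherwise Proposition \ref{prop:bend}, which extends to $\delta=0$ by a passage to the limit, gives
\[
h^{-2}I_h^\infty\geq C^*T+4\pi(1-m_0)+\big(\delta^2h^{-2}-4\sqrt{b\delta}\big)-C\delta T\,.
\]
If $\delta\leq4\delta_h$, the right hand side is at least $e(h)-C\delta_hT$. If $\delta\geq4\delta_h$, then $\frac12\delta^2h^{-2}\geq4\sqrt{b\delta}$, and also $\frac12\delta^2h^{-2}\geq C\delta T$ for small $h$. In this case the right hand side is at least $e(h)$.
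\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:plate} and \ref{thm:3d}]
Let $n\in\{2,3\}$ and $R_1\leq R<R'$. We divide $B_{R'}\setminus B_R$ into annuli with inner radii $2^jR$ and apply Proposition \ref{prop:ann} to each of them. The errors form a geometric series. So every deformation of $B_{R'}$ satisfies
\begin{equation}\label{eq:mono}
\E_n(\cdot\,;B_{R'})-c_n\log R'\geq\E_n(\cdot\,;B_R)-c_n\log R-CR^{-1/11}\,.
\end{equation}
Let $f(R)=\inf\E_n(\cdot\,;B_R)-c_n\log R$. The restriction of an admissible deformation to a smaller disk is admissible. Hence \eqref{eq:mono} gives $f(R')\geq f(R)-CR^{-1/11}$, and therefore
\[
\liminf_{R'\to\infty}f(R')\geq f(R)-CR^{-1/11}\qquad\text{for all }R\geq R_1\,.
\]
Letting $R\to\infty$, we see that $f$ has a limit in $(-\infty,\infty]$. By Lemma \ref{lem:up} the limit is finite. We call it $\gamma$ for $n=2$ and $\gamma_W$ for $n=3$. The last inequality also shows that $f(R)$ exceeds this limit by at most $CR^{-1/11}$. Since $R=1/h$, both expansions are proved.

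It remains to prove \eqref{eq:core}. By \eqref{eq:mono}, the limit in \eqref{eq:core} exists in $(-\infty,\infty]$ for every $Y$, and it is at least $\lim f=\gamma_W$. Choose deformations $Y_j$ of $B_j\times J_1$, with mean zero on $B_1\times J_1$, such that $\E_3(Y_j;B_j)-c_3\log j\to\gamma_W$. By \eqref{eq:mono},
\[
\limsup_{j\to\infty}\E_3(Y_j;B_R)\leq c_3\log R+\gamma_W+CR^{-1/11}\qquad\text{for all }R\geq R_1\,.
\]
By (W2) and Poincar\'e's inequality, a subsequence converges to some $Y$, weakly in $W^{1,2}(B_R\times J_1;\R^3)$ for every $R$. By lower semicontinuity, $\E_3(Y;B_R)$ obeys the same bound. Hence $Y$ attains the minimum in \eqref{eq:core}.
\end{proof}

\end{document}
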